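# Dynamical Mordell–Lang for polynomial skew products with arbitrary critical locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishra proved the dynamical Mordell–Lang conjecture for radial skew products $(u,\mathbf z)\mapsto(T(u),\rho(u,\mathbf z)M(u)\mathbf z)$, assuming that an iterate sends the vertical critical locus into the zero section. We remove this assumption in every base dimension and fibre rank, and we also treat some unramified zero sections. For one-dimensional fibres we need no invariant section at all: every polynomial map $(u,z)\mapsto(T(u),P(u,z))$ of $\mathbb A^{m+1}_{\mathbb C}$ with $T$ affine-linear satisfies the conjecture. This gives a Skolem–Mahler–Lech theorem for nonlinear first-order recurrences whose coefficients are linear recurrence sequences.

## 1. Introduction

A sequence $(x_n)_{n\ge0}$ in complex affine space *satisfies DML* if, for every Zariski closed set $V$, the set $\{n:x_n\in V\}$ is the union of a finite set and finitely many arithmetic progressions. Progressions are always infinite in this paper. A polynomial map satisfies DML if all its orbits do. The dynamical Mordell–Lang conjecture [GT] predicts that this always holds.

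We work over $\mathbb C$. Each instance involves finitely many coefficients, so the results hold over every field of characteristic zero. For a polynomial map $T$ put
$$\lambda(T)=\lim_{n\to\infty}\max(1,\deg T^n)^{1/n}.$$
The map $T$ is *étale* if its Jacobian determinant is a nonzero constant.

### Previous results

Bell, Ghioca and Tucker [BGT] proved DML for étale maps. Xie proved it for polynomial endomorphisms of $\mathbb A^2$, over $\overline{\mathbb Q}$ in [X1] and over $\mathbb C$ in [X2]. Ghioca and Xie [GX] treated classes of skew products with linear fibre maps over a one-dimensional base.

Several recent results concern direct products. Xie and Yang [XY] treated $f\times g$, where $g$ is a curve map of degree larger than the first dynamical degree of $f$. Xie, Yang and Zheng [XYZ] treated an affine curve times a projective curve. A preprint of Zhang [Zh] treats all split maps of products of curves. In another direction, Yang and Zheng [YZ] treat curve targets for certain regular endomorphisms of affine space.

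For ramified skew products of arbitrary dimension, the best result I know is due to Mishra. It concerns maps of $\mathbb A^m\times\mathbb A^r$ of the form
$$F(u,\mathbf z)=\bigl(T(u),\ \rho(u,\mathbf z)M(u)\mathbf z\bigr),\qquad M\in\mathrm{GL}_r(\mathbb C[u]),\quad \rho\in(z_1,\dots,z_r)^{d-1}\mathbb C[u,\mathbf z].\tag{1.1}$$
By [Mi, Theorem 1.3 and Corollary 6.4], such a map satisfies DML if $T$ is affine-linear or étale, $\lambda(T)<d$, and *critical absorption* holds. The last condition says that one iterate of $F$ sends the whole vertical critical locus into $\{\mathbf z=0\}$.

### New results

**Theorem A.** *Let $F$ be as in (1.1), with $d\ge1$ and with $T$ affine-linear or étale.*

*(a) If $\lambda(T)<d$, then $F$ satisfies DML.*

*(b) Suppose $\lambda(T)=d$. Let $F_0$ be obtained from $F$ by replacing $\rho$ with its homogeneous part of degree $d-1$ in $\mathbf z$. Then every orbit of $F$ that is not eventually an orbit of $F_0$ satisfies DML.*

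*(c) If $\lambda(T)=1$ and $\rho(u,0)$ is constant, then $F$ satisfies DML.*

Part (a) is Mishra's main theorem and its degree-gap corollary with critical absorption deleted. For example, it applies to
$$(u,x,y)\mapsto\bigl(u+1,\ (x+y^2)(x+uy),\ (x+y^2)y\bigr).$$
Here the critical point $(0,-6,-2)$ maps to $(1,12,4)$, so by positivity it never reaches the zero section. Part (c) also allows $F$ to be unramified along the zero section.

For one-dimensional fibres over an affine-linear base, we remove every hypothesis on the fibre polynomial.

**Theorem B.** *Let $T:\mathbb A^m\to\mathbb A^m$ be affine-linear and let $P\in\mathbb C[u_1,\dots,u_m,z]$ be arbitrary. Then $(u,z)\mapsto(T(u),P(u,z))$ satisfies DML.*

*Consequently $(u,\mathbf z)\mapsto(T(u),\rho(u,\mathbf z)M\mathbf z)$ satisfies DML for every polynomial $\rho$ and every constant matrix $M$, singular or not.*

For $m\le1$ the first assertion is a case of Xie's theorem, which we use. For $m\ge2$ the results listed above cover only special $P$.

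By an *LRS* we mean a sequence that satisfies a nontrivial constant-coefficient linear recurrence for all large $n$.

**Corollary C.** *Let $a_0,\dots,a_D,b_0,\dots,b_e$ be complex LRS, and let $z_{n+1}=\sum_i a_i(n)z_n^i$. If $(z_n)$ is not itself an LRS, then only finitely many $n$ satisfy $\sum_i b_i(n)z_n^i=0$ with the $b_i(n)$ not all zero.*

No dominant-root condition is imposed.

We do not treat $\lambda(T)>d$, the orbits excluded in A(b), or nonconstant noninvertible $M$ in rank at least two. The last case contains the Skolem–Mahler–Lech problem for monic linear recurrences with polynomial coefficients, which to my knowledge is open.

### Method and credits

Section 3 reduces both theorems to $\overline{\mathbb Q}$. It approximates the orbit by a $p$-adic analytic one, in the spirit of the gap principle [BGKT].

Theorem A follows from a lower bound for heights, Theorem 4.1. Separating the radial coordinate from the direction is Mishra's idea. Comparing two rates of height growth is the strategy of [XY].

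For Theorem B, infinitely many returns produce bounded orbits in certain fields of generalized power series. We cover these orbits by small discs, as Benedetto [Be] and Baker [Ba] do over function fields. We show that the centres can be taken to be exponential polynomials, and then apply the Subspace Theorem as Corvaja and Zannier do in [CZ]. One degree-one case uses a divisibility argument modelled on [Ha, PZ].

## 2. Preliminaries

DML is unaffected by deleting finitely many terms, and it passes to images under polynomial maps. It holds for a sequence if and only if it holds on each residue class modulo a given $q$. For sequences over $\overline{\mathbb Q}$ it suffices to test sets $V$ defined over $\overline{\mathbb Q}$. The LRS form a ring, and being an LRS can also be checked on residue classes.

From now on a *skew product* is a polynomial map $F=(T,P)$ of $\mathbb A^m\times\mathbb A^1$, where $T$ depends only on $u$. We write its orbits as $x_n=(u_n,z_n)$. If $T$ is affine-linear, the images $T^n(\mathbb A^m)$ stabilize to an affine subspace on which $T$ is invertible. We may therefore always assume that an affine-linear base map is étale.

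For a number field $K$, normalize the absolute values so that the product formula holds and $h(y)=\sum_v\log^+|y|_v$ is the absolute logarithmic height. The letter $S$ denotes a finite set of places containing the archimedean ones, and $O_S$ is the ring of $S$-integers. For $y\in K^\times$ put
$$N(y)=\sum_{v\notin S}\log^+|1/y|_v .$$
Then $0\le N(y)\le h(y)$ and $N(yy')\le N(y)+N(y')$, with equality in the latter for $S$-integers.

Since $h(T^qu)\le\deg(T^q)h(u)+O_q(1)$, every orbit of $T$ over $\overline{\mathbb Q}$ satisfies
$$\limsup\,(1+h(u_n))^{1/n}\le\lambda(T).\tag{2.1}$$

Besides [BGT] and [X1], we use the following results.

**(SML)** [Le]. Every LRS satisfies DML. A sum $\sum f_i(n)\gamma_i^n$, with nonzero polynomials $f_i$ and nonzero $\gamma_i$, has finitely many zeros if no $\gamma_i/\gamma_j$ with $i\ne j$ is a root of unity.

**(S)** Subspace Theorem [BG, §7.2]. Let $l\ge2$ and $\delta>0$. For $v\in S$ let $L_{v,1},\dots,L_{v,l}$ be independent linear forms on $K^l$. The nonzero $\mathbf y\in O_S^l$ with $\prod_{v\in S}\prod_i|L_{v,i}(\mathbf y)|_v\le e^{-\delta h(y_1:\dots:y_l)}$ lie in finitely many hyperplanes.

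**(E)** Evertse [Ev, Theorem 1]. If $y_0,\dots,y_l\in O_S\setminus\{0\}$ have sum zero and no proper nonempty subsum vanishes, then
$$h(y_0:\dots:y_l)\le2\sum_iN(y_i)+C(K,S,l).$$

**(P)** Let $p\ge3$, let $H$ be a polynomial self-map of $\mathbb A^l$ over $\mathbb Z_p$, and let $y\in\mathbb Z_p^l$. Suppose $H(y)\equiv y\pmod{p^2}$ and the Jacobian matrix satisfies $H'(y)\equiv I\pmod p$. Then some $y(t)\in y+p\,\mathbb Z_p\langle t\rangle^l$ satisfies $y(k)=H^k(y)$ for all $k\ge0$.

Here $\mathbb Z_p\langle t\rangle$ is the ring of power series whose coefficients tend to zero. Statement (P) is [Po, Theorem 1] applied to $p^{-1}(H(y+pX)-y)$. By Strassmann's theorem, a nonzero element of $\mathbb Z_p\langle t\rangle$ has finitely many zeros in $\mathbb Z_p$.

The next lemma is standard.

**Lemma 2.1.** *Let $(x_n)$ be an orbit of an endomorphism $F$ of an affine variety.*

*(a) There are $n_0,q$ such that $\{x_{n_1+qk}:k\ge0\}$ has irreducible closure for every $n_1\ge n_0$.*

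*(b) Suppose $(x_n)$ has irreducible closure $Y$. Then every subsequence indexed by a progression is dense in $Y$. In particular $F:Y\to Y$ is dominant, and DML holds exactly when each proper closed $W\subset Y$ contains $x_n$ for only finitely many $n$. In all cases, $\{n:x_n\notin W\}$ is infinite with bounded gaps.*

*Proof.* (a) The closures of the tails stabilize to a set $Y$ with $\overline{F(Y)}=Y$. So $F$ permutes the $q$ components of $Y$, and it does so cyclically because a tail is dense. The $q$ residue classes of any late tail lie in the $q$ respective components, and together they are dense. Hence each is dense in its component.

(b) We may assume $\dim Y>0$. Let $Y'$ be the closure of $\{x_{a+bk}:k\ge0\}$. Then $Y$ is the union of a finite set and the sets $\overline{F^i(Y')}$ for $0\le i<b$. So $\dim Y'=\dim Y$ and $Y'=Y$.

The chain $\bigcap_{i<L}F^{-i}(W)$ stabilizes at some $L$. If $L$ consecutive terms lay in $W$, all later terms would too, contradicting density. ∎

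**Lemma 2.2.** *Let $(x_n)$ be an orbit of a skew product, with irreducible closure $Y$, and let $X$ be the closure of $(u_n)$. Suppose $(u_n)$ satisfies DML and $(x_n)$ does not. Then $Y=X\times\mathbb A^1$, and some irreducible closed $V\subset Y$ of dimension $\dim X$ contains $x_n$ for infinitely many $n$. If the data are defined over $\overline{\mathbb Q}$, there is $C$ such that $h(z_n)\le C(1+h(u_n))$ for infinitely many $n$.*

*Proof.* Some irreducible closed $V\subsetneq Y$ contains $x_n$ infinitely often. By Lemma 2.1(b) applied to $(u_n)$, it dominates $X$. Thus $\dim X\le\dim V<\dim Y\le\dim X+1$, which gives the first assertions.

For the last, take a nonzero $Q\in\overline{\mathbb Q}[X][z]$ vanishing on $V$. For large $n$ the polynomial $Q(u_n,\cdot)$ is nonzero, so its roots have height $O(1+h(u_n))$. ∎

## 3. Reduction to algebraic numbers

**Proposition 3.1.** *Let $F=(T,P)$ be a skew product over $\mathbb C$ with $T$ étale, and let $(x_n)$ be an orbit that fails DML. Let $a\in\mathbb C[u]$ satisfy $a(u_n)\ne0$ for infinitely many $n$.*

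*Then there are a finitely generated ring $R\subset\mathbb C$, over which $F$, $x_0$, $a$ and $(\det T')^{-1}$ are defined, and a homomorphism $\varphi:R\to\overline{\mathbb Q}$, such that $(\varphi(x_n))$ fails DML and $\varphi(a(u_n))\neq0$ for infinitely many $n$.*

The specialized base map $T^\varphi$ is étale and satisfies $\lambda(T^\varphi)\le\lambda(T)$. It is affine-linear if $T$ is.

*Proof.* By [BGT] and Lemmas 2.1 and 2.2, there is a progression $\Pi$ along which the orbit has irreducible closure $X\times\mathbb A^1$ and meets an irreducible $V$ of dimension $\dim X$ infinitely often. Let $Q_1,\dots,Q_l$ define $V$, and include their coefficients in $R$.

By Cassels' theorem [Ca], $R$ embeds in $\mathbb Z_p$ for some $p\ge3$. Extend the embedding to an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$ and treat it as an inclusion.

Let $q$ be the product of the difference of $\Pi$, an eventual period of $x_n$ modulo $p^2$, and $|\mathrm{GL}_{m+1}(\mathbb F_p)|$. Write $H=F^q=(T^q,P_q)$. There is $n_0$ such that for all $n\ge n_0$:

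- $x_{n+q}\equiv x_n\pmod{p^2}$;
- $(T^q)'(u_n)\equiv I\pmod p$;
- modulo $p$, the matrix $H'(x_n)$ is either the identity or singular.

Choose $n_1\in\Pi$ with $n_1\ge n_0$ such that $y_k:=x_{n_1+qk}$ lies in $V$ for infinitely many $k$. Every tail of $(y_k)$ is dense in $X\times\mathbb A^1$. If $H'(y_0)\equiv I$, then (P) and Strassmann's theorem put every $y_k$ in $V$, which is impossible. Hence $\partial_zP_q(y_0)\equiv0\pmod p$.

*An approximating analytic orbit.* Let $\varphi:R\to\mathbb Z_p$ be any homomorphism congruent to the inclusion modulo $p^2$. By (P), a series $u_\varphi(t)\equiv u_{n_1}\pmod p$ interpolates $\varphi(u_{n_1+qk})$. The operator
$$\zeta(t)\longmapsto P_q^\varphi\bigl(u_\varphi(t-1),\zeta(t-1)\bigr)$$
preserves $z_{n_1}+p\,\mathbb Z_p\langle t\rangle$. Because $\partial_zP_q(y_0)\equiv0$, it contracts Gauss-norm distances by a factor of at least $p$. Let $\zeta_\varphi$ be its fixed point, and put $\tilde y_\varphi=(u_\varphi,\zeta_\varphi)$. Then
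$$\tilde y_\varphi(t+1)=H^\varphi(\tilde y_\varphi(t)),\qquad \varphi(y_k)\equiv\tilde y_\varphi(k)\pmod{p^k}.\tag{3.1}$$
The congruence follows by induction from the same contraction.

We record a consequence.

(∗) If $Q\in\mathbb Z_p[u,z]$ and $Q(\varphi(y_k))\to0$ as $k\to\infty$ in some progression, then $Q(\tilde y_\varphi(t))=0$ identically.

Indeed, let $k$ lie in the progression and let $b$ be its difference. Then $k+bp^i\to k$ in $\mathbb Z_p$, so (3.1) gives $Q(\tilde y_\varphi(k))=0$. Now apply Strassmann's theorem.

*Specialization.* There are homomorphisms $\varphi_i:R\to\mathbb Z_p\cap\overline{\mathbb Q}$, congruent to the inclusion modulo $p^2$, that converge pointwise to the inclusion. To construct them, write $R\subset\mathbb Q[\boldsymbol\tau,1/g(\boldsymbol\tau),\vartheta]$, where $\boldsymbol\tau$ is a transcendence basis of $\operatorname{Frac}R$ and $\vartheta$ is a primitive element. Approximate $\boldsymbol\tau$ by rational points, and move the simple root $\vartheta$ by Hensel's lemma.

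Suppose $(\varphi_i(x_n))$ satisfies DML for infinitely many $i$. For such $i$, the numbers $\varphi_i(Q_j(y_k))$, $1\le j\le l$, vanish simultaneously for infinitely many $k$, and hence on a progression. By (∗) and (3.1), $\varphi_i(Q_j(y_k))\equiv0\pmod{p^k}$ for all $j$ and all $k$.

Letting $i\to\infty$ gives $Q_j(y_k)\equiv0\pmod{p^k}$. Apply (∗) to the inclusion, and write $\tilde y$ for its analytic orbit. We find that every $\tilde y(k)$ lies in $V$. The closure of these points is $H$-invariant and dominates $X$, so it equals $V$. Thus $H(V)\subset V$, and a tail of $(y_k)$ lies in $V$. This is a contradiction.

So $(\varphi_i(x_n))$ fails DML for all large $i$. Finally, fix $n_2\ge n_0$ with $a(u_{n_2})\ne0$. For large $i$, the function $k\mapsto\varphi_i(a(u_{n_2+qk}))$ is nonzero at $k=0$. By (P) and Strassmann's theorem it has finitely many zeros. ∎

## 4. Invariant zero sections

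**Theorem 4.1.** *Let $F=(T,P)$ be a skew product over $\overline{\mathbb Q}$. Let $(x_n)$ be an orbit over $\overline{\mathbb Q}$ whose closure is $Y=X\times\mathbb A^1$, with $X$ irreducible. Suppose that in $\overline{\mathbb Q}[X][z]$ we have $P=z^dG$, with $d\ge1$ and $G(u,0)\ne0$. Let $D$ be the degree of $P$ in this ring.*

*(a) If $D>d$, then $\liminf h(z_n)^{1/n}>d$.*

*(b) If $D=d$ and $\limsup(1+h(u_n))^{1/n}<D$, then $\liminf h(z_n)^{1/n}\ge D$.*

Choose $K$ and $S$ so that $F$, $G$ and $x_0$ are defined over $O_S$. By density, no $z_n$ and no $G(x_n)$ vanishes. Put $\nu_n=N(z_n)\le h(z_n)$. Then
$$\nu_{n+1}=d\,\nu_n+N(G(x_n)).\tag{4.1}$$

Let $f$ be either $z$ or $G$, and put $f_i=f\circ F^i\in K[Y]$. For a finitely supported sequence $\alpha$ of integers put $f^\alpha=\prod_if_i^{\alpha_i}$. A *circuit* is a finite set $\mathcal E$ of nonnegative exponents such that $(f^\alpha)_{\alpha\in\mathcal E}$ is a minimal $K$-linearly dependent family.

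Circuits exist because the $f_i$ are algebraically dependent, and each has at least two elements. Since $F^*$ is injective on $K[Y]$, the shift of a circuit is a circuit.

**Lemma 4.2.** *If $\alpha,\beta$ lie in a common circuit, there are constants $C,L$ and a proper closed set $W\subset Y$ such that*
$$h\bigl(f^{\alpha-\beta}(x_n)\bigr)\le C\Bigl(1+\sum_{0\le i<L}N(f(x_{n+i}))\Bigr)\qquad\text{whenever }x_n\notin W.$$

*Proof.* Write the relation as $\sum_{\gamma\in\mathcal E}c_\gamma f^\gamma=0$ with $c_\gamma\in O_S\setminus\{0\}$. No proper nonempty subsum vanishes identically. Let $W$ be the union of the zero sets of these subsums. Evaluate at $x_n$ and apply (E). ∎

*Proof of Theorem 4.1(a).* Take $f=G$. The $G_i$ are nonconstant elements of $K(X)[z]$. From $z\circ F^{i+1}=(z\circ F^i)^dG_i$ we see that $zG_0\cdots G_{i-1}$ divides $z\circ F^i$. Moreover,
$$G_i\equiv G(T^iu,0)\pmod{z\circ F^i},\qquad G(T^iu,0)\in K(X)^\times .$$
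Hence $z,G_0,G_1,\dots$ are pairwise coprime in $K(X)[z]$.

Let $B$ be the $K$-algebra generated by all $G^{\alpha-\beta}$ with $\alpha,\beta$ in a common circuit, and let $\mathcal L$ be its fraction field. Then $\operatorname{ord}_z\ge0$ on $B$. Also $F^*\mathcal L\subset\mathcal L$, and this extension is algebraic because the two fields have the same finite transcendence degree. Fix one generator $g=G^{\alpha-\beta}$ with $\alpha\neq\beta$.

*Claim: some nonzero $\phi\in B$ has $\operatorname{ord}_z\phi>0$.*

Otherwise $\operatorname{ord}_z$ is trivial on $\mathcal L$. Choose $i$ with $\alpha_i\ne\beta_i$ and an irreducible factor $\pi$ of $G_i$. Coprimality gives $\operatorname{ord}_\pi g\ne0$.

The valuation $\operatorname{ord}_\pi\circ(F^{i+1})^*$ of $K(X)(z)$ is trivial on $K(X)$ and positive on $z$. It is therefore a positive multiple of $\operatorname{ord}_z$. So $\operatorname{ord}_\pi$ is trivial on $(F^{i+1})^*\mathcal L$, and hence on its algebraic extension $\mathcal L$. This contradicts $\operatorname{ord}_\pi g\ne0$ and proves the claim.

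Clearing denominators gives $G^\gamma\phi=z\psi$, with $\gamma\geq0$ and $0\neq\psi\in K[Y]$. After scaling $\phi$, we may assume that $\psi$ is given by a polynomial over $O_S$. When $\psi(x_n)\ne0$,
$$\nu_n\le N(z_n\psi(x_n))\le N(G^\gamma(x_n))+h(\phi(x_n)).$$
The element $\phi$ is a polynomial in finitely many generators of $B$. By Lemma 4.2, there are $C$, $L$ and a proper closed $W\subset Y$ such that, with $\Sigma_n=\sum_{0\le i<L}N(G(x_{n+i}))$,
$$\max\bigl(\nu_n,\ h(g(x_n))\bigr)\le C(1+\Sigma_n)\qquad\text{whenever }x_n\notin W.\tag{4.2}$$
On the other hand, (4.1) gives
$$\nu_{n+L}\ge d^L\nu_n+\Sigma_n.\tag{4.3}$$

If $\nu_n$ were bounded, $\Sigma_n$ would be bounded. By (4.2) and Northcott's theorem, the nonconstant function $g$ would then take finitely many values on a dense set. So the nondecreasing sequence $\nu_n$ tends to infinity.

For large $n$ with $x_n\notin W$, (4.2) and (4.3) now give
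$$\nu_{n+L}\ge\Bigl(d^L+\frac1{2C}\Bigr)\nu_n .$$
These $n$ have bounded gaps by Lemma 2.1(b), and $\nu_n/d^n$ is nondecreasing. Hence $\nu_n/d^n$ grows at least exponentially. ∎

*Proof of Theorem 4.1(b).* If some $\nu_n>0$, the assertion follows from (4.1). So assume that every $z_n$ is an $S$-unit. Put $\ell_n=(\log|z_n|_v)_{v\in S}$, and let $E$ be the shift on sequences.

Apply Lemma 4.2 with $f=z$ and $\alpha\ne\beta$. By Northcott's theorem and density, $f^{\alpha-\beta}$ is constant. Hence some nonzero $g=\sum g_it^i\in\mathbb Z[t]$ satisfies $g(E)\ell=0$. Take $g$ of least degree.

By Kronecker's theorem, every $\prod_iz_{n+i}^{g_i}$ is a root of unity in $K$. So $\prod_i(z\circ F^i)^{g_i}$ is constant. Its degree in $z$ is $g(D)$, so $g=(t-D)\tilde g$ with $\tilde g\in\mathbb Z[t]$.

It follows that $(\tilde g(E)\ell)_n=D^n\ell'$ for a fixed vector $\ell'$, and $\ell'\neq0$ by minimality. Thus $\max_{0\le i\le\deg\tilde g}h(z_{n+i})\ge cD^n$ for some $c>0$. Since $h(z_{n+1})\le Dh(z_n)+o(D^n)$, we obtain $h(z_n)\ge c'D^n$ for some $c'>0$ and all large $n$. ∎

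**Theorem 4.3.** *Let $F=(T,P)$ with $P=\sum_{j\ge d}a_j(u)z^j$ and $\lambda(T)\le d$. Let $(x_n)$ be an orbit. Suppose that for some $j>\lambda(T)$ we have $a_j(u_n)\ne0$ for infinitely many $n$. Then $(x_n)$ satisfies DML in each of the following cases:*

*(i) the data are defined over $\overline{\mathbb Q}$ and $(u_n)$ satisfies DML;*

*(ii) $T$ is étale.*

Case (i) allows ramified bases, for instance arbitrary polynomial maps of the plane.

*Proof.* Proposition 3.1, with $a=a_j$, and [BGT] reduce (ii) to (i). Put $\lambda=\lambda(T)$ and take $n_0,q$ from Lemma 2.1(a). Suppose that $(x_{n_1+qk})_k$ fails DML for some $n_1\ge n_0$.

Let $X_i$ be the closure of $(u_{n_1+i+qk})_k$. It is irreducible, and $T^i:X_0\to X_i$ is dominant. By Lemma 2.2, $(x_{n_1+qk})_k$ is dense in $X_0\times\mathbb A^1$.

Over $X_0$, the fibre polynomial of $F^q$ is the composite of the pullbacks of $P|_{X_i}$ for $0\le i<q$. None of these is zero, by density. Each has order at least $d$ at $z=0$, and one has degree at least $j$. So the composite has order at least $d^q\ge\lambda^q$ and degree at least $d^{q-1}j>\lambda^q$.

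In view of (2.1), one of the two parts of Theorem 4.1 applies and gives $\liminf_k h(z_{n_1+qk})^{1/k}>\lambda^q$. Together with (2.1), this contradicts the height bound in Lemma 2.2. ∎

*Proof of Theorem A.* The map $\hat T(u,\mathbf w)=(T(u),M(u)\mathbf w)$ is étale. The $\mathbf w$-component of $\hat T^n$ has degree at most $1+\deg M\sum_{i<n}\deg T^i$, so $\lambda(\hat T)=\lambda(T)$. Define
$$\hat F(u,\mathbf w,t)=\bigl(\hat T(u,\mathbf w),\ t\,\rho(u,t\mathbf w)\bigr).\tag{4.4}$$
The map $(u,\mathbf w,t)\mapsto(u,t\mathbf w)$ sends the $\hat F$-orbit of $(u_0,\mathbf z_0,1)$ to the $F$-orbit of $(u_0,\mathbf z_0)$.

Let $\rho_i$ be the part of $\rho$ that is homogeneous of degree $i$ in $\mathbf z$. The fibre polynomial of $\hat F$ is $\sum_{j\ge d}\rho_{j-1}(u,\mathbf w)t^j$. By Theorem 4.3 the orbit satisfies DML, unless $\rho_{j-1}(u_n,\mathbf w_n)=0$ for all $j>\lambda(T)$ and all large $n$.

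In case (a), this alternative gives $\mathbf z_n=0$ for large $n$, and [BGT] applies to $T$. In case (b), it says that the orbit is eventually an orbit of $F_0$.

For (c), apply (b) with $d=1$. Then $F_0(u,\mathbf z)=(T(u),cM(u)\mathbf z)$ with $c$ constant. This map is either étale or has image in the zero section, so it satisfies DML. ∎

## 5. Exponential polynomials

Let $\Bbbk$ be $\overline{\mathbb Q}$ or $\mathbb C$. Let $\Lambda$ be a finite-dimensional $\mathbb Q$-vector space and $\chi:\Lambda\to\Bbbk^\times$ an injective homomorphism. For a subgroup $\Gamma\subset\Lambda$, define the group algebra
$$A_\Gamma=\bigoplus_{\alpha\in\Gamma}\Bbbk[t]\,U^\alpha,\qquad A=A_\Lambda .$$
A *lattice* is a finitely generated subgroup spanning $\Lambda$.

For $f=\sum f_\alpha(t)U^\alpha$ put $f(n)=\sum f_\alpha(n)\chi(\alpha)^n$. By (SML), a nonzero $f\in A$ has finitely many zeros. Let $\sigma$ be the $\Bbbk$-automorphism of $A$ with $\sigma t=t+1$ and $\sigma U^\alpha=\chi(\alpha)U^\alpha$, so that $(\sigma f)(n)=f(n+1)$.

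Any finite collection of LRS is eventually given, on each residue class modulo a suitable $q$ and after reindexing, by elements of such a ring $A$. Indeed, choose $q$ so that the $q$th powers of the nonzero characteristic roots generate a free abelian group. Its inclusion in the divisible group $\Bbbk^\times$ extends to its rational span, and the extension is injective.

### Rigidity

Let $\Omega$ be an algebraic closure of $\operatorname{Frac}A$.

**Lemma 5.1.** *Let $\Gamma$ be a lattice, let $c\in\Omega$, and let $\mathcal C\subset\Omega$ be a finitely generated $\Bbbk$-algebra. Suppose that for infinitely many $n\ge0$ there is an embedding $\tau_n:A_\Gamma[c]\to\Omega$ extending $\sigma^n|_{A_\Gamma}$ with $\tau_n(c)\in\mathcal C$. Then $c\in A$.*

*Proof.* Put $\mathbb X=\operatorname{Spec}A_\Gamma\cong\mathbb G_a\times\mathbb G_m^s$. Then $\sigma$ is pullback under translation by $\gamma=(1,\chi|_\Gamma)$. By (SML), every positive multiple of $\gamma$ generates a dense subgroup.

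For $y\in\Omega$, let $\Sigma(y)$ be the set of prime divisors of $\mathbb X$ along which $y$ is not integral or $\Bbbk(\mathbb X)(y)/\Bbbk(\mathbb X)$ ramifies. This set is finite. For $y\in\mathcal C$ it lies in one fixed finite set, namely the union of the sets attached to generators of $\mathcal C$.

Now $\Sigma(\tau_nc)$ is the translate of $\Sigma(c)$ by $-n\gamma$. A divisor in $\Sigma(c)$ would therefore be stable under a positive multiple of $\gamma$, and hence under all of $\mathbb X$. So $\Sigma(c)$ is empty.

Thus $c$ is integral over $A_\Gamma$. By purity of the branch locus, the normalization of $\mathbb X$ in $\Bbbk(\mathbb X)(c)$ is finite étale over $\mathbb X$. In characteristic zero, every connected finite étale cover of $\mathbb X$ is dominated by $\operatorname{Spec}A_{\Gamma'}$ with $\Gamma'=\frac1e\Gamma$ for some $e\geq1$. Since $A_{\Gamma'}$ is integrally closed, $c\in A_{\Gamma'}$. ∎

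**Lemma 5.2.** *Let $P,Q\in A[Z]$ with $Q\ne0$, and let $z_n\in\Bbbk$ satisfy $z_{n+1}=P(n,z_n)$. If $Q(n,z_n)=0$ on a progression, then $(z_n)$ is an LRS.*

*Proof.* Choose a lattice $\Gamma$ with $P,Q\in A_\Gamma[Z]$. In the preceding notation, the points $(n\gamma,z_n)$ form an orbit of an endomorphism $F$ of $\mathbb X\times\mathbb A^1$. By Lemma 2.1, we may shrink the progression so that the corresponding closure $Y$ is irreducible. Let $q$ be its difference.

The variety $Y$ dominates $\mathbb X$, so $\Bbbk[Y]=A_\Gamma[z]$ embeds in $\Omega$ over $A_\Gamma$. The injective endomorphism $(F^q)^*$ of this ring extends $\sigma^q$. By Lemma 5.1, $z\in A_{\Gamma'}$ with $\Gamma'=\frac1e\Gamma$. Its minimal polynomial $\prod_i(Z-\theta_i)$, with all $\theta_i\in A_{\Gamma'}$, vanishes at $(n,z_n)$ along the progression.

Replace $\Gamma$ by $\Gamma'$ and shrink the progression again to obtain an irreducible closure. One factor then vanishes throughout, so $z_n=\theta_i(n)$ on a progression. The recurrence shows that $z_n$ is eventually given by an element of $A$ on each residue class modulo the difference of that progression. ∎

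### Series

Let $\omega:\Lambda\to\mathbb R$ be $\mathbb Q$-linear. Write $\Lambda=\Lambda_0\oplus\Lambda_1$ with $\Lambda_0=\ker\omega$. Let $\kappa$ be an algebraic closure of $\operatorname{Frac}A_{\Lambda_0}$.

Let $\mathcal N_\omega$ be the field of series $\sum_{\beta\in\Lambda_1}c_\beta U^\beta$, with *coefficients* $c_\beta\in\kappa$, that have only finitely many nonzero terms with $\omega(\beta)\ge-C$ for each $C$. Give it the absolute value
$$\Bigl\|\sum c_\beta U^\beta\Bigr\|=\max_{c_\beta\ne0}e^{\omega(\beta)}.$$
This field is complete, its value group is divisible, and its residue field $\kappa$ is algebraically closed of characteristic zero. It is therefore algebraically closed.

It contains $A$, and $\|f\|=\max_{f_\alpha\ne0}e^{\omega(\alpha)}$ for nonzero $f\in A$. Extend $\sigma$ to an automorphism of $\kappa$, and then termwise to an isometric automorphism of $\mathcal N_\omega$.

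The following is a version of Eisenstein's theorem.

**Lemma 5.3.** *If $g\in\mathcal N_\omega$ is algebraic over $\operatorname{Frac}A$, its coefficients lie in a finitely generated $\Bbbk$-subalgebra of $\kappa$.*

*Proof.* We may assume $\omega\ne0$. Let $g$ be a simple root of $Q\in A[Z]$. Take $\varepsilon=U^\beta$, $\beta\in\Lambda_1$, with $\|\varepsilon\|$ small. Let $g_1$ be the finite sum of the terms of $g$ of norm greater than $\|\varepsilon\|$.

For $\|\varepsilon\|$ small enough, the $Y$-coefficient of $Q(g_1+\varepsilon Y)$ has norm $\|\varepsilon Q'(g)\|$, and the coefficients of higher powers of $Y$ have smaller norm. Divide by the leading term of the $Y$-coefficient. The result has the form $Y-H(Y)$, where $H=\sum H_iY^i$, each $H_i$ is a finite series, and $\|H_i\|<1$ for $i\ge1$.

The element $y=(g-g_1)/\varepsilon$ is a fixed point of $H$ with $\|y\|\le1$. So the iterates $H^n(0)$ converge to $y$. Their coefficients, and hence those of $y$, lie in the algebra generated by the finitely many coefficients of the $H_i$. ∎

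### Two consequences of the Subspace Theorem

Now let $\Bbbk=\overline{\mathbb Q}$. Fix a lattice $\Gamma$ and $K,S$ with $\chi(\Gamma)\subset O_S^\times$. For each $v\in S$, extend $|\cdot|_v$ to $\overline{\mathbb Q}$ and put $\omega_v(\alpha)=\log|\chi(\alpha)|_v$. Write $\mathcal N_v$ and $\|\cdot\|_v$ for the associated field and absolute value. The product formula and Kronecker's theorem give
$$\sum_{v\in S}\omega_v=0,\qquad\text{and for each }\alpha\ne0\text{ there is }v\in S\text{ with }\omega_v(\alpha)>0.\tag{5.1}$$

Part (a) below is the growth theorem of Evertse and van der Poorten–Schlickewei. Part (b) follows the method of [CZ].

**Lemma 5.4.** *(a) For $f\in A$ and $v\in S$ we have $|f(n)|_v^{1/n}\to\|f\|_v$.*

*(b) Let $z_n\in O_S$ with $h(z_n)=O(n)$. Let $\theta_v\in A$ for $v\in S$, and let $\epsilon>0$. There is a finite set $\Theta\subset A$ such that every $n$ with*
$$\prod_{v\in S}|z_n-\theta_v(n)|_v\le e^{-\epsilon n}$$
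*satisfies $z_n=\theta(n)$ for some $\theta\in\Theta$.*

*Proof.* Take a finite set of at least two monomials $t^iU^\alpha$ containing all those that occur in $f$, or in the $\theta_v$. Let $\mathbf y_n=(n^i\chi(\alpha)^n)$ be the vector of their values. Let $K'/K$ be a finite Galois extension containing these $\chi(\alpha)$ and all the scalar coefficients, and let $S'$ be the set of places above $S$.

The vector $\mathbf y_n$ is $S'$-integral of height $O(n)$. The product of the absolute values of its coordinates over $S'$ is $n^{O(1)}$. By (SML), a hyperplane contains $\mathbf y_n$ for only finitely many $n$.

(a) Assume $f\ne0$. The upper bound is clear. Suppose $|f(n)|_v\le e^{-\epsilon n}\|f\|_v^n$ for some $\epsilon>0$ and infinitely many $n$. In (S), use the coordinate forms at all places of $S'$, with one exception. At the place induced by $|\cdot|_v$, replace one coordinate that occurs in $f$ and has $e^{\omega_v(\alpha)}=\|f\|_v$ by the form that gives $f(n)$. The double product is exponentially small for these $n$. So a hyperplane contains $\mathbf y_n$ for infinitely many $n$, a contradiction.

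(b) Each place $w\mid v$ of $K'$ has the form $|x|_w=|\tau_w^{-1}x|_v^{e_w}$, where $\tau_w\in\operatorname{Gal}(K'/K)$ and $\sum_{w\mid v}e_w=1$. Since $z_n\in K$,
$$\prod_{w\mid v}|z_n-\tau_w(\theta_v(n))|_w=|z_n-\theta_v(n)|_v .$$
Each $\tau_w(\chi(\alpha))/\chi(\alpha)$ is a root of unity. Hence, on each residue class modulo a fixed integer, $\tau_w(\theta_v(n))=L_w(\mathbf y_n)$ for a fixed linear form $L_w$.

Apply (S) to $(z_n,\mathbf y_n)$, using at $w$ the form $Z-L_w(\mathbf Y)$ and the coordinates of $\mathbf Y$. The large solutions $n$ give points in finitely many hyperplanes. A hyperplane whose equation involves $Z$ gives $z_n=\theta(n)$ for a fixed $\theta\in A$. Only finitely many $n$ remain, and constants added to $\Theta$ cover them. ∎

## 6. Arbitrary fibre polynomials

**Proposition 6.1.** *Let $\Bbbk=\overline{\mathbb Q}$ and $P,Q\in A[Z]$ with $Q\ne0$. Let $z_n\in\overline{\mathbb Q}$ satisfy $z_{n+1}=P(n,z_n)$. If $I=\{n:Q(n,z_n)=0\}$ is infinite, then $(z_n)$ is an LRS.*

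Write $P=\sum_{i\le D}a_iZ^i$ with $D=\deg P$. The result is clear if $D\le0$, or if $D=1$ and $a_1$ is constant. We exclude these cases.

Choose $\Gamma,K,S$ as in Section 5 so that $P$ and $Q$ have coefficients in $O_S[t][U^\Gamma]$ and $z_0\in O_S$. Then every $z_n$ lies in $O_S$. Since $Q(n,\cdot)\ne0$ for large $n$,
$$h(z_n)=O(n)\qquad(n\in I).\tag{6.1}$$
Call $v\in S$ *moderate* if there is $R$ such that $|z_n|_v\le R^n$ for all large $n$.

### 6.1. A bounded orbit at each moderate place

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$ containing $I$. The ultrapower $\Bbbk^{\mathbb N}/\mathcal U$ is a field, and $A$ embeds in it by (SML). Let $g_j$ be the class of $(z_{n+j})_n$. Letting $\sigma$ act on polynomials through their coefficients, we have
$$Q(g_0)=0,\qquad g_{j+1}=(\sigma^jP)(g_j),\qquad g_j\in A_\Gamma[g_0].\tag{6.2}$$

Let $v$ be moderate. The rule $(f_n)\mapsto\lim_{\mathcal U}|f_n|_v^{1/n}$ defines a finite, multiplicative, ultrametric seminorm on $A[g_0]$. By Lemma 5.4(a), it equals $\|\cdot\|_v$ on $A$. Every nonzero element of $A[g_0]$ divides a nonzero element of $A$, because $g_0$ is algebraic. So the seminorm is an absolute value.

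Since $\mathcal N_v$ is complete and algebraically closed, this absolute value is induced by an $A$-embedding $\iota_v:A[g_0]\to\mathcal N_v$. Put $\xi_{v,j}=\sigma^{-j}\iota_v(g_j)$. Then:

(i) $\sigma(\xi_{v,j+1})=P(\xi_{v,j})$.

(ii) $\|\xi_{v,j}-\theta\|_v=\lim_{\mathcal U}|z_{n+j}-\theta(n+j)|_v^{1/n}$ for every $\theta\in A$. In particular $\|\xi_{v,j}\|_v\le R$ for all $j$.

(iii) The coefficients of all the series $\sigma^j(\xi_{v,j})$ lie in one finitely generated $\Bbbk$-algebra $\mathcal C_v$.

Property (iii) follows from Lemma 5.3 for $\iota_v(g_0)$, because $g_j\in A_\Gamma[g_0]$ and $A_\Gamma$ is finitely generated.

### 6.2. Degree one

Write $P=aZ+b$, with $a$ nonconstant.

First, *$v$ is moderate whenever $|a(n)|_v\to\infty$.* To see this, choose $R\geq 1$ with $|b(n)|_v\le R^n$ for large $n$. If $|z_n|_v>R^n$ for a sufficiently large $n$, then
$$|z_{n+1}|_v\ge(|a(n)|_v-1)|z_n|_v>R^{n+1}.$$
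By induction $|z_n|_v^{1/n}\to\infty$, contradicting (6.1).

**The case $a\notin\Bbbk[t]$.** By (5.1), some $v$ has $\|a\|_v>1$. This $v$ is moderate, by Lemma 5.4(a) and the preceding paragraph. By (i),
$$\|\xi_{v,j+1}-\xi_{v,j}\|_v=\|a\|_v^j\,\|\xi_{v,1}-\xi_{v,0}\|_v .$$
The left side is bounded, so $\xi=\xi_{v,0}$ satisfies $\sigma\xi=a\xi+b$.

Thus $\sigma$ maps $A_\Gamma[\xi]$ into itself, and Lemma 5.1 gives $\xi\in A$. Hence $g_0=\xi$. So $z_n=\xi(n)$ for some $n$, and therefore for all later $n$.

**The case $a\in\Bbbk[t]$.** Enlarge $K$ and $S$ so that $a$ has a root in $O_S$. The archimedean places are moderate because $|a(n)|_v\to\infty$. The other places of $S$ are moderate because $|a(n)|_v$ is bounded.

Iterating the recurrence gives, for $n\ge l\geq1$,
$$z_n=a(n-1)\cdots a(n-l)\,z_{n-l}+b_l(n).$$
Here $b_l\in A$ involves only exponents $\alpha$ that occur in $b$, and its $t$-degree is less than $el$ for a fixed integer $e\geq1$.

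Let $E$ be the shift, and put $\Delta=\prod_\alpha(E-\chi(\alpha))^e$, the product being over these exponents together with $\alpha=0$. This is a monic operator over $O_S$, of some order $\delta\ge1$, and $\Delta^l$ annihilates $(b_l(n))_n$.

Let $\mathfrak p\notin S$ be a prime with residue field $\mathbb F_p$. Any product of $l$ consecutive values of $a$ is divisible by $\mathfrak p^{\lfloor l/p\rfloor}$. Hence so is $(\Delta^lz)_n$ for $n\ge l$. If this number is nonzero, the product formula and moderateness give
$$\frac1{[K:\mathbb Q]}\sum_{\mathfrak p}\lfloor l/p\rfloor\log p\ \le\ N\bigl((\Delta^lz)_n\bigr)=\sum_{v\in S}\log|(\Delta^lz)_n|_v\ \le\ C(n+l).$$
The series $\sum_{\mathfrak p}(\log p)/p$ over primes of degree one diverges. So the left side divided by $l$ tends to infinity. With $L=2(\delta+1)$, there is therefore $l_0\geq1$ such that
$$(\Delta^lz)_n=0\qquad\text{for }l\ge l_0\text{ and }l\le n\le Ll.$$

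Put $y=\Delta^{l_0}z$. Suppose that $y_n\ne0$ for some $n\ge l_0$, and take the least such $n$. Then $n>Ll_0$. Set $l=\lceil n/L\rceil$ and $n'=n-\delta(l-l_0)$. Since $l_0<l\le2n/L$, we have $l\le n'\le Ll$. Hence
$$0=(\Delta^lz)_{n'}=(\Delta^{l-l_0}y)_{n'}=y_n,$$
because $y_{n'},\dots,y_{n-1}$ vanish. This contradiction shows that $y$ is eventually zero. So $(z_n)$ is an LRS.

### 6.3. Degree at least two

For a polynomial $f$ of degree exactly $D$ whose coefficients have height at most $H$, we have the standard estimate $|h(f(z))-Dh(z)|\le C_D(H+1)$. Since $a_D(n)\ne0$ for large $n$, telescoping gives
$$h(z_n)=\hat h\,D^n+O(n)\tag{6.3}$$
for some $\hat h\ge0$. By (6.1), $\hat h=0$. Thus $h(z_n)=O(n)$ for all $n\geq1$, and every $v\in S$ is moderate.

Let $r_v$ be the infimum of the $r>0$ such that $\{\xi_{v,j}:j\ge0\}$ is covered by finitely many closed discs of radius $r$. It is finite by (ii). Put $b=-a_{D-1}/(Da_D)$ and
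$$\tilde P(Z)=P(Z+b)-\sigma b=a_DZ^D+\sum_{i\le D-2}\tilde a_iZ^i .$$
Define
$$c_v=\|a_D\|_v^{-1/(D-1)},\qquad \mu_v=\max_{i\le D-2}\|\tilde a_i/a_D\|_v^{1/(D-i)}.$$

**Lemma 6.2.** *We have $r_v\le c_v$. If $\mu_v>c_v$, then $r_v<c_v$.*

*Proof.* Drop the index $v$ and put $\eta_j=\xi_j-b$, so that $\sigma\eta_{j+1}=\tilde P(\eta_j)$. Let $r'>r$. The points $\sigma\eta_{j+1}$ are covered by finitely many discs of radius $r'$ centred at some of these points.

Let $y$ be one such centre, and let $w_1,\dots,w_D$ be the roots of $\tilde P-y$. If $\sigma\eta_{j+1}$ lies in the disc about $y$, then
$$\prod_i\|\eta_j-w_i\|\le c^{D-1}r'.\tag{6.4}$$
So every $\eta_j$ lies within $(c^{D-1}r')^{1/D}$ of one of finitely many points. Letting $r'\to r$ gives $r^D\le c^{D-1}r$, so $r\le c$.

Now suppose $\mu>c$. If $\|\eta_j\|>\mu$, then $\|\eta_{j+1}\|=\|\eta_j\|(\|\eta_j\|/c)^{D-1}$, and the sequence is unbounded. Hence $\|\eta_j\|\le\mu$ for all $j$. In particular $\|y/a_D\|\le\mu c^{D-1}<\mu^D$. The Newton polygon of $\tilde P-y$ then gives $\max_i\|w_i\|=\mu$.

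Since $\sum_iw_i=0$ and $\|D\|=1$, every $\eta$ satisfies $\|\eta\|\le\max_i\|\eta-w_i\|$. It follows that $\max_i\|\eta-w_i\|\ge\max_i\|w_i\|=\mu$. So (6.4) gives $\min_i\|\eta_j-w_i\|^{D-1}\le c^{D-1}r'/\mu$. Therefore
$$r^{D-1}\le c^{D-1}r/\mu<c^{D-1}.\qquad∎$$

By (5.1), $\prod_{v\in S}\|a_D\|_v\ge1$, with equality only if $a_D=a(t)U^\alpha$ for a single exponent $\alpha$. Hence
$$\prod_{v\in S}r_v\le\prod_{v\in S}c_v\le1.$$

**Case 1: $\prod_v r_v<1$.** Choose $r_v'>r_v$ and $\epsilon>0$ with $\prod_vr'_v<e^{-\epsilon}$. By the pigeonhole principle, there is an infinite set $J$ such that $\|\xi_{v,j}-\xi_{v,j'}\|_v\le r_v'$ for all $v\in S$ and $j,j'\in J$.

For $j\in J$, let $\theta_v$ be the finite sum of the terms of $\xi_{v,j}$ of norm greater than $r'_v$. It does not depend on $j$. If $cU^\beta$ is one of these terms, (iii) gives $\sigma^j(c)\in\mathcal C_v$ for all $j\in J$. Lemma 5.1, applied to $\Lambda_0=\ker\omega_v$, gives $c\in A_{\Lambda_0}$. Thus $\theta_v\in A$.

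By (ii), for each $j\in J$ the inequality
$$\prod_{v\in S}|z_{n+j}-\theta_v(n+j)|_v\le e^{-\epsilon(n+j)}$$
holds for $\mathcal U$-almost all $n$. Let $\Theta$ be the finite set from Lemma 5.4(b), which does not depend on $j$. Then for each $j\in J$ we have $g_j=\sigma^j\theta$ for some $\theta\in\Theta$.

Choose $j<j+q$ in $J$ with the same $\theta$. By (6.2), the identity
$$\sigma^q\theta=(\sigma^{q-1}P)\circ\dots\circ(\sigma P)\circ P\,(\theta)$$
holds in $A$. So $z_n=\theta(n)$ implies $z_{n+q}=\theta(n+q)$. The first equality holds for some $n$, and hence on a progression. By Lemma 5.2, $(z_n)$ is an LRS.

**Case 2: $\prod_v r_v=1$.** Then $a_D=a(t)U^\alpha$ and $r_v=c_v$ for all $v$. By Lemma 6.2, $\mu_v\le c_v$ for all $v$. We show that a change of variable removes all exponentials from $P$.

Put $\beta=-\alpha/(D-1)$, so that $\|U^\beta\|_v=c_v$. The element $b$ and the coefficients of
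$$P_1(Y)=\tilde P(U^\beta Y)/\sigma(U^\beta)$$
lie in $\bigoplus_\gamma\Bbbk(t)U^\gamma$. The coefficients of $P_1$ have norm at most $1$ at every $v\in S$. By (5.1), $P_1\in\Bbbk(t)[Y]$.

Write $b=b'+b_0(t)U^\beta$, where $b'$ has no $U^\beta$-term. Put $P_0(Y)=P_1(Y-b_0)+\sigma b_0\in\Bbbk(t)[Y]$. Then
$$P(b'+U^\beta Y)=\sigma b'+\sigma(U^\beta)P_0(Y).\tag{6.5}$$
Setting $Y=0$ shows that $\sigma b'$ is obtained from $P(b')$ by deleting the $U^\beta$-term. So if $b'$ has no pole at $t=t_0$, it has none at $t_0+1$. It has only finitely many poles, so it has none. Thus $b'\in A$, and (6.5) gives $P_0\in\Bbbk[t,Y]$.

The sequence $y_n=(z_n-b'(n))/\chi(\beta)^n$ satisfies $y_{n+1}=P_0(n,y_n)$ and $h(y_n)=O(n)$. The coefficients of this recurrence have height $O(\log n)$, so the argument for (6.3) gives $h(y_n)=O(\log n)$.

Write $Q(b'+U^\beta Y)=\sum_\gamma Q_\gamma(t,Y)U^\gamma$, where the $Q_\gamma$ are not all zero. For $n\in I$,
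$$\sum_\gamma Q_\gamma(n,y_n)\chi(\gamma)^n=0 .$$
Enlarge $K$ and $S$ so that all $Q_\gamma(n,y_n)$ are $S$-integers and these $\chi(\gamma)$ are $S$-units. If the terms are not all zero, apply (E) to a minimal vanishing subsum of nonzero terms. This gives $n\,h(\chi(\gamma-\gamma'))=O(\log n)$ for some $\gamma\ne\gamma'$, which fails for large $n$.

So some nonzero $Q_\gamma$ vanishes at $(n,y_n)$ for infinitely many $n$. Xie's theorem [X1], applied to $(t,Y)\mapsto(t+1,P_0(t,Y))$, shows that it vanishes there on a progression. By Lemma 5.2, $(y_n)$ is an LRS, and hence so is $(z_n)$. This proves Proposition 6.1. ∎

### 6.4. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* We may assume that $T$ is invertible. By Proposition 3.1 with $a=1$, we may assume that the map and the orbit are defined over $\overline{\mathbb Q}$. The coordinates of $u_n$ are LRS. After passing to residue classes and replacing the map by an iterate, they are given by elements of a ring $A$.

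Let $H\in\overline{\mathbb Q}[u,z]$. Substituting these elements for $u$ gives $Q\in A[Z]$ with $Q(n,z_n)=H(u_n,z_n)$. If $Q=0$, or if this sequence has finitely many zeros, there is nothing to prove. Otherwise Proposition 6.1 shows that $(z_n)$ is an LRS. Then $H(u_n,z_n)$ is an LRS, and (SML) applies. This proves DML for hypersurfaces, and the general case follows by taking finite intersections.

For the second assertion, use the lift (4.4). Its base map is affine-linear when $M$ is constant. ∎

*Proof of Corollary C.* After deleting finitely many terms, the $a_i$ and $b_i$ are coordinates of one orbit $(u_n)$ of a linear map. Suppose the set of $n$ in question is infinite. By Theorem B it is eventually periodic, so it contains a progression $n_1+q\mathbb N$.

Taking $n_1$ large and $q$ sufficiently divisible, we may assume that the coordinates of $u_{n_1+qk}$ are given by elements of a ring $A$ over $\mathbb C$. Lemma 5.2, applied to the $q$-fold iterated recurrence, shows that $(z_{n_1+qk})_k$ is an LRS. By the recurrence, the same holds on every residue class modulo $q$. So $(z_n)$ is an LRS. ∎
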